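\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Stability of peaked and cusped periodic waves]{Nonlinear stability of peaked and cusped periodic waves in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All peaked and cusped periodic waves of the Camassa--Holm equation are proven to be nonlinearly stable in $H^1$. The perturbations may be co-periodic, subharmonic, or localized on the line. The estimates hold up to a modulation of the crest positions, for all times and through wave breaking, with constants independent of the period of the perturbation. Isospectral tori of all periodic multi-peakons, and of all periodic finite-gap profiles, are stable under the same perturbations. The proofs rest on a local conservation law whose density is a perfect square.
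\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation
\[
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}
\]
was proposed in \cite{CH} as a model for shallow water waves. For functions with finite norm $\|u\|_{\rm ul}:=\sup_x\|u\|_{H^1(x,x+1)}$, such as periodic waves and their localized perturbations, it is understood in the form
\begin{equation}\label{CH}
u_t+uu_x+P_x=0,\qquad P:=\tfrac12e^{-|x|}\ast\big(u^2+\tfrac12u_x^2\big).
\end{equation}

Its periodic travelling waves $u=\phi(x-ct)$ are described as follows. Take $\alpha<\beta<\gamma$ with $\beta>0$, and put
\[
Q(\lambda):=(\lambda-\alpha)(\lambda-\beta)(\lambda-\gamma),\qquad c:=\tfrac12(\alpha+\beta+\gamma).
\]
Then $\phi=c-v$, where $v$ is the even continuous $L$-periodic function that increases from $\max(\alpha,0)$ to $\beta$ on $[0,L/2]$ according to
\begin{equation}\label{profile}
v\,(v')^2=Q(v).
\end{equation}
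The wave is \emph{smooth} if $\alpha>0$, \emph{peaked} if $\alpha=0$, and \emph{cusped} if $\alpha<0$. In the last case $v\asymp|x|^{2/3}$ near the crest, so the slope is unbounded, although $\phi\in H^1_\loc$. Up to translations and the symmetry $u(t,x)\mapsto-u(t,-x)$, these are the smooth, peaked, and cusped periodic waves in the classification of Lenells \cite{Len3}. The peaked wave of period $2\pi$ is a multiple of $\varphi(x)=\cosh(\pi-|x|)/\sinh\pi$, $|x|\le\pi$.

Lenells \cite{Len1,Len2} proved that $\varphi$ is orbitally stable in $H^1$ under perturbations of the same period. Madiyeva and Pelinovsky \cite{MP} showed that such perturbations nevertheless grow in $W^{1,\infty}$ and may break in finite time, and that they grow exponentially in $H^1$ under the linearized flow. They left open the stability of cusped periodic waves, for which the data-to-solution map in $H^1$ is badly behaved, and asked about solutions with several peaks.

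Since waves break, a stability theory for all times must deal with weak solutions. We call a continuous function $u$ on $[0,\infty)\times\R$ a \emph{conservative solution} with data $u_0$ if $\|u(t)\|_{\rm ul}$ is bounded on bounded time intervals, $u(t)\to u(0)=u_0$ in $H^1_\loc$ as $t\to0^+$, and both \eqref{CH} and the energy balance
\begin{equation}\label{energy}
(u^2+u_x^2)_t+\big(u(u^2+u_x^2)-u^3+2uP\big)_x=0
\end{equation}
hold in the sense of distributions. Such solutions were constructed for decaying data in \cite{BC} and for periodic data in \cite{HR}.

Throughout the paper, $\Omega$ is either $\R$ or a circle $\T_{NL}=\R/NL\Z$ with $N\ge1$. Solutions on $\T_{NL}$ are regarded as $NL$-periodic functions on $\R$. Our first result concerns travelling waves.

\begin{theorem}\label{T1}
Let $\phi$ be a peaked or cusped wave of period $L$. Put $\kappa=2$ if it is peaked and $\kappa=3$ if it is cusped. There are $\delta_0,C>0$, depending only on $\phi$, with the following property. If
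\[
\delta:=\|u_0-\phi\|_{H^1(\Omega)}\le\delta_0,
\]
then a conservative solution on $\Omega$ with data $u_0$ exists. For every such solution and every $t\ge0$, there are points $x_k=x_k(t)$, $k\in\Z$, such that
\begin{equation}\label{main}
\sum_k\Big(|x_{k+1}-x_k-L|+\|u(t,x_k+\cdot)-\phi\|_{H^1(-\frac34L,\frac34L)}\Big)^{2\kappa}\le C\delta^2 .
\end{equation}
If $\Omega=\R$, the sum is over $k\in\Z$. If $\Omega=\T_{NL}$, then $x_{k+N}=x_k+NL$ and the sum is over $1\le k\le N$.
\end{theorem}

The intervals in \eqref{main} overlap, so the whole solution is controlled. For $N=1$ the estimate reads
\[
\sup_{t\ge0}\ \inf_{\xi}\ \|u(t)-\phi(\cdot-\xi)\|_{H^1(\T_L)}\le C\delta^{1/\kappa},
\]
which answers the question on cusped waves. For the peaked wave $\varphi$, the exponent $1/2$ is optimal (see the end of Section \ref{S4}). Thus the $H^1$ growth found in \cite{MP} does occur in the nonlinear flow, but it stops at the size $\delta^{1/2}$.

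Travelling waves are the simplest \emph{finite-gap profiles}. Such a profile has a spectrum $\Sigma\ni0$ made of finitely many bands, and it lies on an \emph{isospectral torus} $\II(\Sigma)$. Elements of $\II(\Sigma)$ are pairs of a profile and an energy measure; the definitions are given in Section \ref{S2}. Every periodic multi-peakon
\begin{equation}\label{multi}
\psi(x)=\sum_{i=1}^d\sum_{k\in\Z}m_ie^{-|x-\xi_i-kL|},\qquad m_i\ne0,\quad 0\le\xi_1<\dots<\xi_d<L,
\end{equation}
is a finite-gap profile, whatever the signs of $m_i$.

\begin{theorem}\label{T2}
Let $\psi$ be an $L$-periodic finite-gap profile with spectrum $\Sigma$. For all $\varepsilon,L_0>0$ there is $\delta>0$, independent of $\Omega$, with the following property. If $\|u_0-\psi\|_{H^1(\Omega)}\le\delta$, then a conservative solution on $\Omega$ with data $u_0$ exists. For every such solution, every $t\ge0$, and every interval $J$ of length $L_0$,
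\[
\inf_{(\tilde\psi,\tilde n)\in\II(\Sigma)}\|u(t)-\tilde\psi\|_{L^\infty(J)}<\varepsilon .
\]
The norm $L^\infty(J)$ can be replaced by $H^1(J)$, except possibly when $\{0\}$ is a band with other bands on both sides of it.
\end{theorem}

Among multi-peakons, the exception concerns only those containing both peakons and antipeakons, for which energy concentrates at collisions.

The closest earlier results are the following. Constantin and Strauss \cite{CS} proved the stability of solitary peakons by completing a square, and Gao, Liu, and Wong \cite{GLW} extended this beyond breaking. Palacios \cite{Pal} recently adapted the method to solitary cuspons. For periodic cuspons there was numerical evidence \cite{KL}. Smooth periodic solutions with positive momentum were treated under co-periodic perturbations by Lenells \cite{Len4}; see also \cite{GMNP}. For the KdV equation, finite-gap solutions were studied under subharmonic perturbations in \cite{ND}, and stability of cnoidal waves under localized perturbations was obtained only recently by Bukieda and de Rijk \cite{BdR}. We know of no earlier stability theorem for cusped periodic waves of the CH equation, nor for its peaked waves or multi-peakons under localized perturbations.

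Our tool is the conservation law
\begin{equation}\label{law}
h_t+\big[uh+2(u-\hat u)(w-\hat w)\big]_x=0,\qquad h=\big(p\,(u-u_x)-q\big)^2,
\end{equation}
where $w=P-P_x-\frac12u^2$. The bounded functions $p,q,\hat u,\hat w$ depend only on the directions of some solutions of the Lax pair, one for each spectral gap. The density $h$ vanishes on the isospectral torus, and $\int h$ serves as a relative energy. The idea of a nonnegative conserved quantity attached to a spectral set comes from the sum rules of Killip and Simon \cite{KS}, extended to isospectral tori in \cite{DKS} and by Yuditskii \cite{Yud}, who also marks a point in each gap. The polynomial matrices that we use are classical \cite{Mum,GH}. No sum rule or inverse spectral theorem is needed in the proofs.

The paper is arranged as follows.

Section \ref{S2} puts the Lax pair in a form suited to $H^1$ solutions, defines finite-gap profiles, and shows that travelling waves and multi-peakons are among them.

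Section \ref{S3} constructs $h$, proves \eqref{law}, and shows that $h$ controls the failure of the stationary Lax equation.

Section \ref{S4} contains the proofs of the two theorems. Appendix A justifies the Lax pair for weak solutions, and Appendix B constructs solutions on the line.

Two questions are not addressed here: whether the exponent $1/3$ for cusped waves is optimal, and whether localized perturbations of peaked and cusped waves disperse as $t\to\infty$.

\section{Periodic waves as finite-gap profiles}\label{S2}

For a conservative solution, put
\[
a:=u-u_x,\qquad w:=P-P_x-\tfrac12u^2 .
\]
Since $u_t\in L^2_\loc$ by \eqref{CH}, we have $(u^2)_t=-2u(uu_x+P_x)$. Using $a^2=u^2+u_x^2-(u^2)_x$, we obtain from \eqref{CH} and \eqref{energy} that
\begin{equation}\label{system}
w+w_x=\tfrac12a^2,\qquad a_t+(ua+w)_x=0,\qquad (a^2)_t+(ua^2+2uw)_x=0 .
\end{equation}
For $\lambda\ne0$, define
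\[
A(y_1,y_2):=\begin{pmatrix}\lambda-y_1&1\\-y_2&y_1-\lambda\end{pmatrix},\quad
U:=\frac{A(a,a^2)}{2\lambda},\quad W:=-\frac{A(u,2w)}{2},\quad V:=W-uU .
\]
A comparison of entries shows that \eqref{system} gives
\begin{equation}\label{zc}
U_t-V_x+[U,W]=0
\end{equation}
in distributions, where $[U,W]=[U,V]$. If $\Psi_x=U\Psi$, then $\Psi=(f,\,2\lambda f_x+(a-\lambda)f)^T$, where $f$ solves the usual spectral problem
\begin{equation}\label{scalar}
-f_{xx}+\tfrac14f=\tfrac1{2\lambda}(u-u_{xx})f .
\end{equation}

A \emph{spectrum} is a union $\Sigma=B_0\cup\dots\cup B_g$, $g\ge1$, of disjoint compact intervals $B_j=[\lambda_{2j},\lambda_{2j+1}]$, listed from left to right. These \emph{bands} may be single points. We require that at least one band is not a point, and that $0$ is an endpoint of a band. Put $R(\lambda):=\prod_{i=0}^{2g+1}(\lambda-\lambda_i)$, and denote the closed gaps by $G_j:=[\lambda_{2j-1},\lambda_{2j}]$, $1\le j\le g$.

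Let $\MM$ be the set of real polynomial matrices
\[
M(\lambda)=\begin{pmatrix}D&F\\K&-D\end{pmatrix}
\]
such that $D$ and $F$ are monic of degrees $g+1$ and $g$, $\deg K\le g$, and
\begin{equation}\label{Mdef}
D^2+FK=R,\qquad (-1)^{g-j}F\ge0\ge(-1)^{g-j}K\quad\text{on }B_j .
\end{equation}

An $L$-periodic function $\psi\in H^1_\loc$ is a \emph{finite-gap profile} with spectrum $\Sigma$ if there is an $L$-periodic absolutely continuous map $M:\R\to\MM$ with $M_x=[U,M]$, where $a=\psi-\psi'$. We have
\begin{equation}\label{comm}
[A(a,a^2),M]=\begin{pmatrix}K+a^2F&2(\lambda-a)F-2D\\-2a^2D-2(\lambda-a)K&-K-a^2F\end{pmatrix}.
\end{equation}
Hence the first row of the equation $M_x=[U,M]$ is
\begin{equation}\label{Lax}
2\lambda\,dD=K\,dx+F\,dn,\qquad \lambda\,dF=\big((\lambda-a)F-D\big)\,dx,
\end{equation}
with $dn=a^2dx$. The second row follows from the first and from $D^2+FK=R$.

The \emph{isospectral torus} $\II(\Sigma)$ consists of all pairs $(\psi,n)$, where $\psi\in H^1_\loc\cap L^\infty$ and $n\ge a^2dx$ is a Radon measure, for which \eqref{Lax} has a solution $M:\R\to\MM$ of locally bounded variation with $F$ continuous in $x$. The measure $n$ allows for concentrated energy. In terms of the roots $\mu_j$ of $F$, equations \eqref{Lax} are the Dubrovin equations, and $\psi=\frac12\sum\lambda_i-\sum\mu_j$.

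\begin{lemma}\label{L-wave}
Each wave $\phi=c-v$ given by \eqref{profile} is a finite-gap profile with $g=1$, $R=\lambda Q(\lambda)$, and
\begin{equation}\label{Mwave}
D=\lambda^2-c\lambda+va,\qquad F=\lambda-v,\qquad K=(Q'(0)-c^2-2va)\lambda+va^2 .
\end{equation}
\end{lemma}

\begin{proof}
Here $a=c-v+v'$. The function $y:=vv'$ is continuous across the crests, and $2y'=Q'(v)+(v')^2$ between them. Therefore $va=v(c-v)+y$ and $va^2=v(c-v)^2+2(c-v)y+Q(v)$ are absolutely continuous. Expanding gives
\[
D^2+FK=\lambda Q(\lambda)+\lambda\big(v(v')^2-Q(v)\big)=R .
\]
Equations \eqref{Lax} reduce to $2(va)'=Q'(0)-c^2-2va+a^2$ and $v'=a-c+v$, and the first of these is the formula for $y'$. The signs of $F$ are correct because $v\in G_1=[\max(\alpha,0),\beta]$. The signs of $K$ follow from $FK\le R\le0$ on the bands, and from $K(0)=va^2\ge0$ when $B_0=\{0\}$.
\end{proof}

\begin{lemma}\label{L-multi}
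Each multi-peakon \eqref{multi} is a finite-gap profile. The point $0$ is one of its bands, and it is an extreme band if all $m_i$ have the same sign.
\end{lemma}

\begin{proof}
Let $T(x,\lambda)$ be the transfer matrix of $\Psi_x=U\Psi$ over $[x,x+L]$, and let $\Delta=\frac12\tr T$. Then $T_x=[U,T]$, and $T={\rm diag}(e^{L/2},e^{-L/2})+O(\lambda^{-1})$ with $T_{12}\sim\lambda^{-1}\sinh(L/2)$ as $\lambda\to\infty$. Suppose that $x$ is not a peak. By \eqref{scalar}, $\lambda^{d+1}T$ is a polynomial in $\lambda$, and both $\Delta$ and $\lambda T_{12}$ have degree exactly $d$ in $1/\lambda$. Hence
\[
\tilde M:=\lambda^{d+1}(T-\Delta I)/\sinh(L/2)
\]
has the degrees and leading coefficients required for $g=d$. Moreover, $-\det\tilde M$ is $\lambda^2$ times a polynomial with $2d$ nonzero roots.

We use the following facts from \cite[Sections 2 and 3]{EK}, restated in terms of $\lambda$. These $2d$ roots are real and bound $d$ intervals of positive length, on which $|\Delta|\le1$. Two such intervals can only touch at an endpoint, and there $T=\pm I$. The $d$ intervals and the point $0$ leave $d$ gaps, some possibly reduced to points. The zeros of $T_{12}$ are simple and lie in these gaps, at most one in each.

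Thus each gap contains exactly one root of $\tilde F$, and $\tilde F(0)\neq0$. Divide $\tilde M$ by $\lambda-\lambda_*$ for each gap reduced to a point $\lambda_*$. The resulting matrix $M$ satisfies \eqref{Mdef}, the signs of $K$ again following from $FK\le0$ on the bands. By continuity, $M\in\MM$ also at the peaks. Finally, if all $m_i$ have one sign, then testing \eqref{scalar} with a periodic or antiperiodic solution shows that all $2d$ roots have that sign.
\end{proof}

\section{Relative energy}\label{S3}

Fix a spectrum $\Sigma$ and a point $s_j$ in the interior of each gap $G_j$. Put
\[
\Pi(\lambda):=\prod_{j=1}^g(\lambda-s_j),\qquad r_j:=\sqrt{R(s_j)}>0 .
\]
Constants in this section may depend on $\Sigma$ and on $s_1,\dots,s_g$. For $M\in\MM$, the matrix $M(s_j)$ has eigenvalues $\pm r_j$. Let $\ell_j(M)\in\R P^1$ be its eigenline for $r_j$. The first lemma shows that these lines are global coordinates on $\MM$, even when some bands are points.

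\begin{lemma}\label{L-coord}
The set $\MM$ is compact, and $\ell=(\ell_1,\dots,\ell_g):\MM\to(\R P^1)^g$ is a bijection with Lipschitz inverse. Every $M\in\MM$ has $F=\prod_j(\lambda-\mu_j)$ with $\mu_j\in G_j$.
\end{lemma}

\begin{proof}
\emph{Compactness.} Choose $b_j\in B_j$. For a polynomial $Z$ of degree at most $g$, the coefficient of $\lambda^g$ is $\sum_jZ(b_j)/\prod_{k\ne j}(b_j-b_k)$. For $Z=F$ and for $Z=K$, all terms have one sign by \eqref{Mdef}. Hence $\|F\|\le C$ and $\|K\|\le C|k|$, where $k$ is the coefficient of $\lambda^g$ in $K$. Evaluating $D^2=R-FK$ at the points $b_j$ gives $\|D\|^2\le C(1+|k|)$. The coefficient of $\lambda^{2g+1}$ in this identity fixes the second coefficient of $D$, and the coefficient of $\lambda^{2g}$ then gives $|k|\le C(1+\|D\|)$. So $\MM$ is bounded, uniformly under small changes of $\Sigma$. It is clearly closed.

\emph{Lipschitz bound.} For $M,\tilde M\in\MM$, consider
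\[
H:=-\det(M-\tilde M)=(D-\tilde D)^2+(F-\tilde F)(K-\tilde K),\qquad \deg H\le2g-1 .
\]
On $\Sigma$ we have $R\le0$, and \eqref{Mdef} gives
\[
-F\tilde K-\tilde FK\ge2\sqrt{(D^2+|R|)(\tilde D^2+|R|)}\ge2|D\tilde D|+2|R| .
\]
Therefore $H=2R-2D\tilde D-F\tilde K-\tilde FK\ge0$ on $\Sigma$. Let $B'$ be a compact interval of positive length in the interior of a band. On $B'$, the functions $|R|$, $|F|$, $|\tilde F|$ are bounded below, and
\[
H=\frac{(D\tilde F-\tilde DF)^2+|R|(F-\tilde F)^2}{F\tilde F},\qquad K=\frac{R-D^2}{F}.
\]
It follows that $\|M-\tilde M\|^2\le C\max_{B'}H$.

Let $\eta$ be the distance between $\ell(M)$ and $\ell(\tilde M)$. The matrix $M(s_j)-\tilde M(s_j)$ maps a unit vector of $\ell_j(M)$ to a vector of size $O(\eta)$. Hence $|H(s_j)|\le C\eta\|M-\tilde M\|$. Let $\Gamma$ be the monic polynomial with roots $b_0<s_1<b_1<\dots<s_g<b_g$. Since $\deg H\le\deg\Gamma-2$,
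\[
\sum_{j=0}^g\frac{H(b_j)}{\Gamma'(b_j)}=-\sum_{j=1}^g\frac{H(s_j)}{\Gamma'(s_j)} .
\]
All $\Gamma'(b_j)$ are positive, so $H(b_j)\le C\eta\|M-\tilde M\|$ for every choice of the $b_j$. Taking one of them in $B'$ gives $\|M-\tilde M\|\le C\eta$.

\emph{Surjectivity.} Suppose first that no band is a point. Then $F$ has one root $\mu_j$ in each $G_j$, and $y_j:=D(\mu_j)$ satisfies $y_j^2=R(\mu_j)$. Conversely, any points $(\mu_j,y_j)$ on these $g$ ovals determine $F$, then $D$ by interpolation (its first two coefficients being fixed), and then $K=(R-D^2)/F$, with $M\in\MM$. So $\MM$ is a smoothly embedded $g$-torus. By invariance of domain, the smooth injection $\ell$ is onto. Its inverse is Lipschitz, so it is a diffeomorphism.

In general, replace each band $\{b\}$ by $[b,b+\epsilon]$, and let $M_\epsilon$ be the matrix with prescribed eigenlines for the new bands. The $M_\epsilon$ are bounded. Each limit point as $\epsilon\to0$ lies in $\MM$ and has the prescribed eigenlines. This proves surjectivity. By injectivity $M_\epsilon$ converges, which also gives the statement about the roots of $F$.
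\end{proof}

For $\Psi=(\Psi_1,\dots,\Psi_g)\in\XX:=(\R^2\setminus\{0\})^g$, let $M=M(\Psi)\in\MM$ be the unique matrix with $M(s_j)\Psi_j=r_j\Psi_j$ for all $j$. It is a Lipschitz function of the polar angles $\theta_j$ of the $\Psi_j$. Every tangent vector at $\Psi$ has the form $(X_1\Psi_1,\dots,X_g\Psi_g)$ with traceless matrices $X_j$. Define a one-form on $\XX$ by
\begin{equation}\label{omega}
\omega(X_1\Psi_1,\dots,X_g\Psi_g):=\sum_{j=1}^g\frac{\tr(X_jM(s_j))}{\Pi'(s_j)} .
\end{equation}
This is well defined, since $X_j\Psi_j=0$ implies $\tr(X_jM(s_j))=0$. The form has locally Lipschitz coefficients and is invariant under rescaling of each $\Psi_j$.

\begin{lemma}\label{L-closed}
The form $\omega$ is closed.
\end{lemma}

\begin{proof}
By the approximation used above, we may assume that no band is a point. It suffices to work on the dense open set where all $F(s_j)\ne0$. There $\Psi_j=f_j\,(1,\eta_j)^T$ with $\eta_j=(r_j-D(s_j))/F(s_j)$, and the numerator of the $j$-th term of \eqref{omega} is the form
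\[
2r_j\,d\log|f_j|+F(s_j)\,d\eta_j .
\]
Its differential is $(dD\wedge dF/F)(s_j)$, where $d$ acts at fixed $\lambda$.

The polynomial $dD\wedge dF$ has degree at most $2g-2$ in $\lambda$. At a root $\lambda=\mu_k$ of $F$, we have $2D\,dD+K\,dF=0$, and $(D,K)\ne(0,0)$ there because $R$ has no double root. So $dD\wedge dF$ vanishes at each $\mu_k$. Hence $dD\wedge dF/F$ is a polynomial of degree at most $g-2$. For any such polynomial $Z$, one has $\sum_jZ(s_j)/\Pi'(s_j)=0$.
\end{proof}

Since $0\in\Sigma$ and $R(0)=0$, conditions \eqref{Mdef} allow us to write
\[
F(0)=\Pi(0)p^2,\qquad K(0)=-\Pi(0)q^2,\qquad D(0)=-\Pi(0)pq
\]
with real $p,q$, determined up to a common sign. The \emph{relative energy density} is
\begin{equation}\label{h}
h:=(pa-q)^2=\frac{a^2F(0)+2aD(0)-K(0)}{\Pi(0)} .
\end{equation}
With $\sqrt R\sim\lambda^{g+1}$, define constants $\rho_i$ and Lipschitz functions $\hat u,\hat w$ of $M$ by the expansions
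\[
\frac{\sqrt R}{\Pi}=\lambda+\rho_0+\frac{\rho_1}{\lambda}+\frac{\rho_2}{\lambda^2}+\cdots,\qquad
\frac F{\sqrt R}=\frac1\lambda+\frac{\hat u}{\lambda^2}+\cdots,\qquad
\frac K{\sqrt R}=-\frac{2\hat w}{\lambda}+\cdots
\]
at infinity. We write $U\Psi$ for $(U(s_1)\Psi_1,\dots,U(s_g)\Psi_g)$, and similarly for $V$ and $W$.

\begin{lemma}\label{L-res}
For all $\Psi\in\XX$ and all real $a,u,w$,
\begin{align}
2\omega(U\Psi)&=h-a^2-2\rho_0a+2\rho_1,\label{idU}\\
2\omega(W\Psi)&=2\rho_1u+2\rho_0w-2\rho_2+2\hat w(u-\hat u)+2w\hat u.\label{idW}
\end{align}
\end{lemma}

\begin{proof}
Let $Z:=\tr(A(y_1,y_2)M)=2(\lambda-y_1)D+K-y_2F$. Since $D/\sqrt R=1-FK/(2R)+O(\lambda^{-4})$, we find
\[
\frac Z{\sqrt R}=2(\lambda-y_1)-\frac{y_2}{\lambda}+\frac{2\hat w(\hat u-y_1)-y_2\hat u}{\lambda^2}+O(\lambda^{-3}).
\]
The coefficients of $\lambda^0$ and $\lambda^{-1}$ in $Z/\Pi$ are therefore
\[
2\rho_1-2\rho_0y_1-y_2\qquad\text{and}\qquad 2\rho_2-2\rho_1y_1-\rho_0y_2+2\hat w(\hat u-y_1)-y_2\hat u .
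\]
The first is the sum of the finite residues of $Z/(\lambda\Pi)$. For $(y_1,y_2)=(a,a^2)$, the residues at the $s_j$ add up to $2\omega(U\Psi)$, and the residue at $0$ is $-h$. This gives \eqref{idU}. The second is the sum of the finite residues of $Z/\Pi$, which equals $-2\omega(W\Psi)$ for $(y_1,y_2)=(u,2w)$.
\end{proof}

Given $a\in L^2_\loc$, a \emph{phase} is an $\XX$-valued solution of $\Psi_x=U\Psi$. Its angles satisfy
\begin{equation}\label{angle}
\theta_j'=-\frac{(a\cos\theta_j-\sin\theta_j)^2}{2s_j}-\sin\theta_j\cos\theta_j .
\end{equation}
A phase defines an absolutely continuous map $x\mapsto M(\Psi(x))$ and the functions $h,\hat u,\hat w$ of $x$. We measure the failure of the Lax equation by the polynomial matrix
\[
\EE:=\lambda M_x-\tfrac12[A(a,a^2),M].
\]
By \eqref{comm} and the expansions at infinity, $\EE_{11}$ and $\EE_{12}$ have degree at most $g$, and their coefficients of $\lambda^g$ are
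\begin{equation}\label{e12}
e_1=\hat w_x+\hat w-\tfrac12a^2,\qquad e_2=\hat u_x-\hat u+a .
\end{equation}
The entry $\EE_{21}$ has degree at most $g+1$, and its coefficient of $\lambda^{g+1}$ is $-2e_1$. At $\lambda=0$,
\begin{equation}\label{E0}
\EE(0)=-\tfrac12\Pi(0)\,(pa-q)\begin{pmatrix}pa+q&-2p\\2aq&-pa-q\end{pmatrix}.
\end{equation}
In particular, $\EE=0$ implies $h=0$.

\begin{lemma}\label{L-defect}
Let $\Psi$ be a phase on $I=[x_0,x_1]$, and let $\int_I(1+a^2)\,dx\le\Lambda$. Then
\begin{equation}\label{defect}
\Big\|\int_I\EE\,dx\Big\|\le C_\Lambda\Big(\int_Ih\,dx\Big)^{1/2}.
\end{equation}
If $(a^*,\Psi^*)$ is another such pair and its density vanishes on $I$, then
\begin{equation}\label{upper}
\int_Ih\,dx\le C_\Lambda\big(|\theta(x_0)-\theta^*(x_0)|^2+\|a-a^*\|_{L^2(I)}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L-closed}, $\omega=dS$ on the universal cover of $\XX$, where $S$ has locally Lipschitz gradient. By \eqref{idU},
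\[
\Phi:=\int_Ih\,dx=\int_I(a^2+2\rho_0a-2\rho_1)\,dx+2S(\Psi(x_1))-2S(\Psi(x_0)).
\]
Regard $\Phi$ as a function of the initial angles $\theta(x_0)\in\R^g$ and of $a\in L^2(I)$. The fundamental matrices $T_j(x)$ of $U(s_j)$, normalized at $x_0$, depend smoothly on $a\in L^2(I)$, with bounds depending only on $\Lambda$. So $\Phi$ is a nonnegative function whose gradient has Lipschitz constant $C_\Lambda$. This gives \eqref{upper}, since a zero of $\Phi$ is a minimum. It also gives $|\nabla_\theta\Phi|^2\le C_\Lambda\Phi$.

Vary $\Psi_j(x_0)$ in the direction $X\Psi_j(x_0)$, with $X$ traceless. Then $\Psi_j(x_1)$ varies in the direction $T_jXT_j^{-1}\Psi_j(x_1)$. By \eqref{omega}, the derivative of $\Phi$ is
\[
\frac{2}{\Pi'(s_j)}\tr\Big(X\,\big[T_j^{-1}M(s_j)T_j\big]_{x_0}^{x_1}\Big)
=\frac{2}{s_j\Pi'(s_j)}\tr\Big(X\int_IT_j^{-1}\EE(s_j)T_j\,dx\Big).
\]
Since $X$ is arbitrary and $\EE$ is traceless, the last integral is $O(\sqrt\Phi)$. The same bound holds on every subinterval of $I$. As $T_j^{\pm1}$ have bounded variation, integration by parts gives $|\int_I\EE(s_j)\,dx|\le C_\Lambda\sqrt\Phi$.

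By \eqref{E0}, $|\EE(0)|\le C(1+|a|)\sqrt h$, so the same bound holds at $\lambda=0$. Interpolation at $0,s_1,\dots,s_g$ now controls $\int_I\EE_{11}$ and $\int_I\EE_{12}$. In particular it controls $\int_Ie_1$, and hence also $\int_I\EE_{21}$.
\end{proof}

\begin{lemma}\label{L-bounds}
Let $\|u\|_{\rm ul}<\infty$, and let $\Psi$ be a phase for $a=u-u_x$ on $\R$. Then, for all $x$,
\begin{gather}
\int_x^{x+1}a^2\,dy\le C\Big(1+\int_x^{x+1}h\,dy\Big),\label{local}\\
|u-\hat u|^2(x)+|w-\hat w|^2(x)\le C_u\int_\R e^{-|x-y|}h(y)\,dy,\label{point}
\end{gather}
where $C_u$ depends on $u$ only through an upper bound for $\|u\|_{\rm ul}$.
\end{lemma}

\begin{proof}
Put $E=\int_x^{x+1}a^2$, and split $[x,x+1]$ into at most $E+2$ intervals on which $\int(1+a^2)\le1$. Since $\hat w$ is bounded, \eqref{e12}, \eqref{defect}, and the Cauchy--Schwarz inequality give
\[
E\le C+C(E+2)^{1/2}\Big(\int_x^{x+1}h\Big)^{1/2},
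\]
which implies \eqref{local}. Next, $(1-\partial_x)(u-\hat u)=e_2$ and $(1+\partial_x)(w-\hat w)=-e_1$. Both differences are bounded, so
\[
(u-\hat u)(x)=\int_x^\infty e^{x-y}e_2\,dy,\qquad (w-\hat w)(x)=-\int_{-\infty}^xe^{y-x}e_1\,dy .
\]
Integrating by parts on unit intervals and applying \eqref{defect} gives \eqref{point}.
\end{proof}

\begin{lemma}\label{L-cons}
Let $u$ be a conservative solution on $\Omega$, and let $\Psi_0$ be a phase for $u_0$. If $\Omega$ is a circle, assume that the lines $\R\Psi_{0,j}$ are periodic. Then there are phases $\Psi(t,\cdot)$ for $u(t)$, with $\Psi(0,\cdot)=\Psi_0$, such that \eqref{law} holds in distributions and
\begin{equation}\label{conserved}
\int_\Omega h(t,x)\,dx=\int_\Omega h(0,x)\,dx\qquad\text{for a.e. }t>0 .
\end{equation}
On a circle, for a.e.\ $t$, the lines remain periodic and the increments of the angles $\theta_j$ over $\Omega$ keep their initial values.
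\end{lemma}

\begin{proof}
Lemma \ref{L-A} in Appendix A provides phases that converge to $\Psi_0$ locally uniformly as $t\to0^+$, have periodic lines in the periodic case, and satisfy
\[
\partial_t\,\vartheta(U\Psi)=\partial_x\,\vartheta(V\Psi)
\]
for every closed one-form $\vartheta$ on $\XX$ with continuous coefficients. The choice $\vartheta=d\theta_j$ gives the last assertion. For $\vartheta=\omega$, equations \eqref{idU} and \eqref{system} give
\[
h_t+\big[ua^2+2uw+2\rho_0(ua+w)+2u\,\omega(U\Psi)-2\omega(W\Psi)\big]_x=0 .
\]
By Lemma \ref{L-res}, the bracket equals $uh+2(u-\hat u)(w-\hat w)+2\rho_2$. This proves \eqref{law}. Also $h(t)\to h(0)$ in $L^1_\loc$ as $t\to0^+$, so \eqref{conserved} follows on a circle.

On the line, $h\le C(1+a^2)$ is uniformly locally integrable. We may therefore test \eqref{law} with $\chi=e^{-\epsilon|x|}$, $0<\epsilon\le\frac12$. On each bounded time interval, \eqref{point} gives
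\[
\Big|\frac d{dt}\int_\R h\chi\,dx\Big|\le C\epsilon\int_\R h\chi\,dx ,
\]
with $C$ independent of $\epsilon$. Apply Gronwall's inequality and let $\epsilon\to0$.
\end{proof}

\section{Nonlinear evolution}\label{S4}

Let $\psi$ be an $L$-periodic finite-gap profile with Lax matrix $M_*(x)$, and put $a_*=\psi-\psi'$. Let $T(\lambda)$ be its transfer matrix over $[0,L]$. The function $\tr T$ is entire in $1/\lambda$ and equals $2\cosh(L/2)$ at $\lambda=\infty$. We can therefore choose the points $s_j$ so that $\tr T(s_j)\ne\pm2$. From now on, constants depend only on $\psi$ and on this choice.

Since $M_*'=[U,M_*]$, the eigenlines of $M_*(x,s_j)$ for $r_j$ are spanned by a phase $\Psi_*$, with angles $\theta_{*,j}$. This phase has $\EE=0$, and hence $h=0$.

\begin{lemma}\label{L-small}
There are $\delta_0,C>0$ such that every conservative solution on $\Omega$ with $\delta:=\|u_0-\psi\|_{H^1(\Omega)}\le\delta_0$ has phases satisfying
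\begin{equation}\label{small}
\int_\Omega h(t,x)\,dx\le C\delta^2,\qquad \|u(t)\|_{\rm ul}\le C\qquad\text{for a.e. }t>0 .
\end{equation}
On a circle, their angles have the same increments over $\Omega$ as those of $\Psi_*$.
\end{lemma}

\begin{proof}
Let $\delta_k$ be the norm of $u_0-u_0'-a_*$ in $L^2(kL,kL+L)$. Fix $j$, and consider the maps of $\R P^1$ induced by the transfer matrices at $s_j$. The matrix $T(s_j)$ commutes with $M_*(0,s_j)$, so it preserves the line with angle $\bar\theta:=\theta_{*,j}(0)$. The multiplier is real and different from $\pm1$. Hence either the induced map or its inverse is a contraction near $\bar\theta$.

The map induced by $u_0$ over $[kL,kL+L]$ differs from this one by $O(\delta_k)$ in $C^1$. For small $\delta_0$, the contraction principle gives a unique orbit $(\theta^k)_{k\in\Z}$ of these maps that stays near $\bar\theta$. With some $\nu<1$, it satisfies
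\[
|\theta^k-\bar\theta|\le C\sum_i\nu^{|k-i|}\delta_i .
\]
By uniqueness, the orbit is periodic if $u_0$ is periodic.

These orbits define a phase $\Psi_0$ for $u_0$ whose lines are uniformly close to those of $\Psi_*$. In particular, the increments of the angles agree on a circle. Summing \eqref{upper} over the periods gives $\int_\Omega h(0,x)\,dx\le C\delta^2$. Now apply Lemma \ref{L-cons}. The second bound in \eqref{small} follows from \eqref{local} and $u(x)=\int_x^\infty e^{x-y}a(y)\,dy$.
\end{proof}

Existence of solutions is known on a circle \cite{HR}, and is derived on the line in Appendix B. It remains to deduce the estimates of the two theorems from \eqref{small}.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the statement fails along a sequence of solutions with $\delta\to0$, at certain times and on certain intervals. By translation, we may take the interval $J$ to be fixed.

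First assume that \eqref{small} holds at these times. We obtain functions $u_m$, bounded in $\|\cdot\|_{\rm ul}$, and phases with $h_m\to0$ in $L^1_\loc$. By \eqref{angle} and Lemma \ref{L-coord}, the matrices $M_m$ have locally uniformly bounded variation. Along a subsequence,
\[
u_m\to\tilde\psi\ \text{ locally uniformly},\qquad a_m\rightharpoonup a:=\tilde\psi-\tilde\psi'\ \text{ in }L^2_\loc,\qquad a_m^2dx\rightharpoonup n\ge a^2dx,
\]
and $M_m\to M$ pointwise. By \eqref{defect}, the integrals of $\EE_m$ over subintervals of a bounded interval tend to zero uniformly. The entry $\EE_{12}$ shows that $F_m$ differs by a locally uniform $o(1)$ from an equicontinuous sequence. So $F_m\to F$ locally uniformly, and $F$ is continuous. We can then pass to the limit in $\EE_{11}$ and $\EE_{12}$ and obtain \eqref{Lax}. Thus $(\tilde\psi,n)\in\II(\Sigma)$, which contradicts the failure of the $L^\infty$ statement.

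Suppose now that $\{0\}$ is not a band lying between two others. We claim that $n=a^2dx$. This gives $u_m\to\tilde\psi$ in $H^1_\loc$, and so proves the $H^1$ statement. Write $F=F_0+F_1\lambda+\cdots$, and similarly for $D$ and $K$. The two lowest orders of \eqref{Lax} read
\begin{gather*}
K_0\,dx+F_0\,dn=0,\qquad aF_0+D_0=0,\\
2\,dD_0=K_1\,dx+F_1\,dn,\qquad F_0'=F_0-aF_1-D_1 .
\end{gather*}
Where $F_0\ne0$, the first line and $D_0^2=-F_0K_0$ give $n=a^2dx$.

On the closed set $Z=\{F_0=0\}$, the function $D_0$ is continuous and equal to zero, so the measure $dD_0$ vanishes on $Z$. Moreover, $F_1\ne0$ on $Z$ by Lemma \ref{L-coord}, since $0$ belongs to at most one gap. Hence $n$ is absolutely continuous on $Z$, with density $-K_1/F_1\ge a^2$. At almost every point of $Z$ we also have $K_0=0$ and $F_0'=0$, so that $D_1=-aF_1$. At such a point,
\[
R=D^2+FK=F_1^2\,(a^2+K_1/F_1)\,\lambda^2+O(\lambda^3),
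\]
with a nonpositive coefficient of $\lambda^2$. But $0$ is either a simple root of $R$, or a double root with $R''(0)>0$. So $Z$ has measure zero, $n(Z)=0$, and the claim follows.

Finally, consider arbitrary times $t$. By continuity of $u$ and weak lower semicontinuity, there is a time $t'$ satisfying \eqref{small} such that
\[
\|u(t)-u(t')\|_{L^\infty(J)}\le1/m,\qquad \|u(t)\|_{H^1(J)}\le\|u(t')\|_{H^1(J)}+1/m .
\]
The sequence taken at the times $t$ then has the same limit as the sequence taken at the times $t'$, in the same norm on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Now $\psi=\phi$ and $g=1$. We drop the index $j$ and write \eqref{angle} as $\theta'=\Theta(\theta,a)$. Fix a time at which the conclusions of Lemma \ref{L-small} hold.

\emph{Step 1: the modulation.} By Lemma \ref{L-coord} and \eqref{Mwave}, $v$ and $y=vv'$ are Lipschitz functions of $\theta_*$. Therefore
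\[
C|\theta_*'|\ge|v'|+|Q'(v)+(v')^2| .
\]
The right side does not vanish, even in the one-sided limits at a crest, because $v'=0$ only at the simple root $\beta$ of $Q$. Together with \eqref{angle}, this gives $|\theta_*'|\asymp1+a_*^2$. The function $\theta_*'$ is periodic and is continuous between crests. So $\theta_*$ is a homeomorphism of $\R$ with Lipschitz inverse.

Put $z:=\theta_*^{-1}\circ\theta$. Then $M(x)=M_*(z(x))$ and $\hat u=\phi(z)$. Where $z\notin L\Z$, put $b:=a-a_*(z)$. By \eqref{h} and \eqref{Mwave},
\begin{equation}\label{hb}
h=\frac{v(z)}{s}\,b^2,\qquad
|z'-1|=\Big|\frac{\Theta(\theta,a)}{\Theta(\theta,a_*(z))}-1\Big|\le C\,\frac{(1+|a_*(z)|)\,|b|+b^2}{1+a_*(z)^2}.
\end{equation}
Let $I$ be an interval of length $4L$, and let $\sigma^2=\int_Ih$, so that $\sigma\le C\delta$. Put $\tau=\sigma$ in the cusped case and $\tau=\sqrt\sigma$ in the peaked case. We claim that
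\begin{equation}\label{zbound}
|z(x)-z(x')-(x-x')|\le C\big(\tau|x-x'|^{1/2}+\tau^2\big),\qquad x,x'\in I .
\end{equation}

In the cusped case, $v\,(1+a_*^2)\asymp1$ because $Q(0)>0$. So \eqref{hb} gives $|z'-1|\le C(\sqrt h+h)$. This also holds almost everywhere on the set $\{z\in L\Z\}$, where $z'=0$ and $h=Q(0)/s$. Integration gives \eqref{zbound}.

In the peaked case, $a_*$ is bounded and $v(z)\asymp{\rm dist}(z,L\Z)$. At a crest, \eqref{Mwave} gives
\[
\tan\theta_*=c-s+\sqrt{(\beta-s)(\gamma-s)}>0 .
\]
By \eqref{angle}, $-\theta'\ge C^{-1}(1+a^2)$ whenever $z$ is near $L\Z$, whatever the value of $a$. In particular, $\{z\in L\Z\}$ is a null set. Let $I'$ be the part of $I$ where ${\rm dist}(z,L\Z)\le\sigma$. The increment of $\theta$ over $I$ is bounded, so the change of variables $x\mapsto\theta$ gives
\[
\int_{I'}(1+a^2)\,dx\le C\int_{I'}(-\theta')\,dx\le C\sigma .
\]
On $I\setminus I'$ we have $\sigma b^2\le Ch$. Hence
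\begin{equation}\label{bpeak}
\int_Ib^2\,dx\le C\sigma=C\tau^2
\end{equation}
(if $\sigma=0$, then $b=0$ a.e.\ by \eqref{hb}). Now \eqref{zbound} follows from \eqref{hb}.

For small $\delta_0$, \eqref{zbound} shows that $z\to\pm\infty$ as $x\to\pm\infty$. Define
\[
x_k:=\min\{x:\ z(x)=kL\}.
\]
On a circle, $z(x+NL)=z(x)+NL$ by Lemma \ref{L-small}, so $x_{k+N}=x_k+NL$. Let $\sigma_k$ and $\tau_k$ correspond to the interval $I$ centered at $x_k$. Applying \eqref{zbound} on consecutive intervals shows that $x_{k+1}\in I$, and then that
\begin{equation}\label{spacing}
|x_{k+1}-x_k-L|\le C\tau_k\le C\sigma_k^{1/\kappa}.
\end{equation}

\emph{Step 2: one cell.} Translate so that $x_k=0$ and $z(0)=0$, drop the index $k$, and put $J=[-\frac34L,\frac34L]$. Split $J$ into $J_{\rm in}=\{|x|\le C_1\tau^2\}$ and its complement $J_{\rm out}$. By \eqref{zbound}, for a large fixed $C_1$,
\[
|z-x|\le C\tau|x|^{1/2}\le|x|/8\quad\text{on }J_{\rm out},\qquad |z|\le C\tau^2\quad\text{on }J_{\rm in}.
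\]
On $J_{\rm out}$, therefore, no crest lies between $x$ and $z(x)$.

In the peaked case, $a_*$ is Lipschitz between crests. So $|a_*(z)-a_*(x)|\le C\tau$ on $J_{\rm out}$, while this difference is bounded on $J_{\rm in}$. With \eqref{bpeak}, we get $\|a-a_*\|_{L^2(J)}^2\le C\tau^2=C\sigma$.

In the cusped case, for $0<|x|\le\frac78L$,
\[
v\asymp|x|^{2/3},\qquad |a_*|\le C|x|^{-1/3},\qquad |a_*'|\le C|x|^{-4/3}.
\]
On $J_{\rm out}$ we have $v(z)\ge C^{-1}\sigma^{4/3}$. Hence
\[
\int_{J_{\rm out}}b^2\,dx\le C\sigma^{2/3},\qquad
\int_{J_{\rm out}}|a_*(z)-a_*(x)|^2dx\le C\sigma^2\int_{J_{\rm out}}|x|^{-5/3}dx\le C\sigma^{2/3}.
\]
On $J_{\rm in}$, both $\int a_*^2$ and the oscillation of $\theta=\theta_*(z)$ are $O(\sigma^{2/3})$. The same is then true of the oscillation of $\hat w$. Integrating the formula for $e_1$ in \eqref{e12} and using \eqref{defect}, we get $\int_{J_{\rm in}}a^2\le C\sigma^{2/3}$. Thus $\|a-a_*\|^2_{L^2(J)}\le C\sigma^{2/3}$.

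In both cases, $\|a-a_*\|_{L^2(J)}\le C\sigma^{1/\kappa}$. Also $|\phi(z)-\phi(x)|\le C\sigma^{1/\kappa}$ on $J$, because $|z-x|\le C\tau$ and $\phi$ is Lipschitz or $\frac23$-H\"older, respectively. Since $u_x=u-a$ and $\hat u=\phi(z)$,
\begin{equation}\label{cell}
\|u-\phi\|_{H^1(J)}\le C\Big(\sigma^{1/\kappa}+\sup_J|u-\hat u|\Big).
\end{equation}

\emph{Step 3: summation.} By \eqref{spacing}, the intervals used above have bounded overlap. So \eqref{point} and \eqref{small} give
\[
\sum_k\Big(\sigma_k^2+\sup_{x_k+J}|u-\hat u|^2\Big)\le C\int_\Omega h\,dx\le C\delta^2 .
\]
With \eqref{spacing} and \eqref{cell}, this proves \eqref{main} for a.e.\ $t$.

For any other $t$, take such times $t_m\to t$, and renumber the points so that $x_0(t_m)$ is bounded. Along a subsequence, every $x_k(t_m)$ converges. Since $u(t_m)\rightharpoonup u(t)$ in $H^1_\loc$, estimate \eqref{main} passes to the limit by lower semicontinuity and Fatou's lemma.
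\end{proof}

We close by showing that the exponent $1/2$ cannot be improved for $\varphi$ on $\T_{2\pi}$. Consider the two-peakon solution $u=m_1\varphi(x-\xi_1)+m_2\varphi(x-\xi_2)$. With $d=\xi_2-\xi_1$ and $G(d)=\varphi(0)-\varphi(d)$, the peakon equations are
\[
\dot d=(m_2-m_1)G(d),\qquad \dot m_2=-\dot m_1=m_1m_2G'(d).
\]
They conserve $m_1+m_2$ and $\epsilon:=m_1m_2G(d)$. Start from $\xi_1=0$, $d=\pi$, $m_1=1-\delta$, $m_2=\delta$, so that $\|u_0-\varphi\|_{H^1}\le C\delta$ and $\epsilon\asymp\delta$. Then $\dot d=-\sqrt{G(G-4\epsilon)}$ until the finite time at which $G(d)=4\epsilon$.

At that time $m_1=m_2=\frac12$ and $d\asymp\delta$, and $u_x=O(\delta)$ between the two peaks. Every translate of $\varphi$ that is close to $u$ has slope of modulus close to $1$ on this interval. So the $H^1$ distance from $u$ to the translates of $\varphi$ is at least $C^{-1}\delta^{1/2}$.

\appendix

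\section{The Lax pair for conservative solutions}

\begin{lemma}\label{L-A}
Let $u$ be a conservative solution, and let $\Psi_0$ be a phase for $u_0$. There are phases $\Psi(t,\cdot)$ for $u(t)$, converging locally uniformly to $\Psi(0,\cdot)=\Psi_0$ as $t\to0^+$, such that
\[
\partial_t\,\vartheta(U\Psi)=\partial_x\,\vartheta(V\Psi)
\]
in distributions for every closed one-form $\vartheta$ on $\XX$ with continuous coefficients. If $u$ and the lines of $\Psi_0$ are periodic in $x$, then so are the lines of $\Psi(t,\cdot)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\{s_1,\dots,s_g\}$. A superscript $\epsilon$ denotes convolution in $x$ with a standard nonnegative mollifier. By \eqref{zc}, $U^\epsilon$ agrees for a.e.\ $t$ with a locally Lipschitz function, which we use in its place, and
\[
\mathcal C_\epsilon:=U^\epsilon_t-V^\epsilon_x+[U^\epsilon,V^\epsilon]
=[U^\epsilon,W^\epsilon]-[U,W]^\epsilon-\big[U^\epsilon,(uU)^\epsilon-u^\epsilon U^\epsilon\big].
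\]
Since $W$ is bounded and continuous in $x$, the difference of the first two terms tends to zero in $L^1_\loc$.

In the last commutator, no product of two terms containing $a^2$ occurs, because $a^2$ appears only in the lower left entry of $U$. This commutator is therefore bounded by
\[
C\,o_\epsilon\,(1+|a|^\epsilon)\,(1+(a^2)^\epsilon),
\]
where $o_\epsilon$ is the oscillation of $u$ on $[x-\epsilon,x+\epsilon]$. By the Cauchy--Schwarz inequality,
\[
o_\epsilon\,(1+|a|^\epsilon)\le C\int_{x-\epsilon}^{x+\epsilon}(1+u_x^2+a^2)\,dy .
\]
For each $t$, the right side tends to zero locally uniformly in $x$, and it is bounded on bounded time intervals. By dominated convergence, $\mathcal C_\epsilon\to0$ in $L^1_\loc([0,\infty)\times\R)$.

By Fubini's theorem, there are $x_0$ and a sequence $\epsilon\to0$ such that $V^\epsilon(\cdot,x_0)\to V(\cdot,x_0)$ in $L^1_\loc[0,\infty)$, for each of the $g$ values of $\lambda$. Define $Y$ by solving $Y_t=VY$ on the line $x=x_0$ with $Y(0,x_0)=I$, and then $Y_x=UY$ for each $t$. Define $Y_\epsilon$ in the same way from $U^\epsilon$ and $V^\epsilon$. Then $Y_\epsilon$ is locally Lipschitz, has determinant $1$, and converges to $Y$ a.e.\ and boundedly on compact sets. The error $\Xi_\epsilon:=\partial_tY_\epsilon-V^\epsilon Y_\epsilon$ satisfies
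\[
\partial_x\Xi_\epsilon=U^\epsilon\Xi_\epsilon+\mathcal C_\epsilon Y_\epsilon,\qquad \Xi_\epsilon(t,x_0)=0 .
\]
So $\Xi_\epsilon\to0$ in $L^1_\loc$. It follows that $Y\in W^{1,1}_\loc\cap L^\infty_\loc$ and $Y_t=VY$.

Put $\Psi_j=Y(s_j)\Psi_{0,j}(x_0)$, and define $\Psi_\epsilon$ likewise from $Y_\epsilon$. The convergence as $t\to0^+$ follows from $U(t)\to U(0)$ in $L^1_\loc$. The locally Lipschitz map $\Psi_\epsilon$ lifts to the universal cover of $\XX$, where $\vartheta$ has a $C^1$ primitive. Hence $\partial_t\,\vartheta(\partial_x\Psi_\epsilon)=\partial_x\,\vartheta(\partial_t\Psi_\epsilon)$, and we let $\epsilon\to0$.

Finally, if $u$ has period $NL$, then $Y(t,x)^{-1}Y(t,x+NL)$ has zero distributional derivatives. So for a.e.\ $t$ it equals its value at $t=0$, which has $\Psi_{0,j}(x_0)$ as an eigenvector.
\end{proof}

\section{Existence of solutions on the line}

Let $\|u_0-\psi\|_{H^1(\R)}$ be small. Cutting off the perturbation near $x=\pm NL$ gives $2NL$-periodic data $u_0^N$. They agree with $u_0$ on any given bounded interval for large $N$, and after decreasing $\delta_0$ they satisfy the hypothesis of Lemma \ref{L-small}.

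We use the following properties of the periodic conservative solutions constructed by Holden and Raynaud \cite{HR}. There are characteristics $y(t,\xi)$, nondecreasing and Lipschitz in $\xi$, with
\[
y_t=u(t,y),\qquad y(0,\xi)+\int_0^{y(0,\xi)}\big(u_0^2+(u_0')^2\big)\,dx=\xi .
\]
Put $r=\partial_\xi[u(t,y)]$ and $f=(u^2-P)(t,y)$. There is a density $\nu\ge0$ such that, for a.e.\ $\xi$,
\begin{equation}\label{lagr}
\partial_ty_\xi=r,\qquad \partial_tr=\tfrac12\nu+fy_\xi,\qquad \partial_t\nu=2fr,\qquad \nu y_\xi=r^2,\qquad y_\xi+\nu>0 .
\end{equation}
The push-forward $y_\#(\nu\,d\xi)$ is at least $u_x^2\,dx$, with equality at $t=0$ and whenever $y_\xi>0$ a.e.

Let $u^N$ be these solutions for the data $u_0^N$. By Lemma \ref{L-small}, $\|u^N(t)\|_{\rm ul}\le C$ uniformly in $N$ and $t$. So $P^N$ and $P^N_x$ are uniformly bounded. On bounded time intervals, the unknowns in \eqref{lagr} are therefore uniformly bounded, and $f^N$ is uniformly Lipschitz in $\xi$. Along a subsequence, $u^N\to u$ and $y^N\to y$ locally uniformly, and $f^N(\cdot,\xi)$ converges weakly in $L^2_\loc$ for every $\xi$. The initial values in \eqref{lagr} do not depend on $N$ for large $N$. Hence the solutions of this linear system converge for all $t$ and a.e.\ $\xi$, and the limit satisfies \eqref{lagr} with a bounded coefficient $f$.

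If $y_\xi(t_0,\xi)=0$, then $\nu(t_0,\xi)>0$, so $\partial_t^2y_\xi>0$ near $t_0$. The zeros of $y_\xi(\cdot,\xi)$ are thus isolated. By Fubini's theorem, for a.e.\ $t$ we have $y_\xi>0$ a.e., and then $y_\#(\nu\,d\xi)=u_x^2\,dx$. At such times,
\[
(u^N_x)^2\,dx\le y^N_\#(\nu^N d\xi)\rightharpoonup u_x^2\,dx ,
\]
so $u^N(t)\to u(t)$ strongly in $H^1_\loc$. This allows us to pass to the limit in \eqref{CH} and \eqref{energy}. Finally, $y_\#(\nu\,d\xi)$ is weakly continuous in $t$, dominates $u_x^2\,dx$, and equals $(u_0')^2dx$ at $t=0$. Hence $u(t)\to u_0$ in $H^1_\loc$ as $t\to0^+$, and $u$ is a conservative solution.

\end{document}
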